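\documentclass[a4paper,12pt]{article}
\usepackage{parskip}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate,hyperref}

\title{Exponentially small entropy of area-preserving maps near rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\e}{\mathrm e}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\maketitle

\begin{abstract}
We prove that a real-analytic area-preserving map of the sphere at distance $\varepsilon$ from a rotation has metric entropy at most $\exp(-c/\varepsilon)$, with $c$ independent of the rotation. This establishes the exponentially small upper bound predicted numerically by Ledrappier, Shub, Sim\'o and Wilkinson. The proof needs no twist, genericity or arithmetic condition, because it controls the Lyapunov exponent by an almost invariant vector field instead of invariant curves. It also applies to near-the-identity maps of closed surfaces and to degenerate quasi-integrable maps.
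\end{abstract}

\section{Introduction}

For a smooth area-preserving diffeomorphism of a closed surface, Pesin's formula \cite{Pesin} identifies the metric entropy with the mean value of the largest Lyapunov exponent. The entropy therefore accounts both for the size of the chaotic region and for the rate of instability inside it. It vanishes for a rotation of the sphere, but it can be positive for maps arbitrarily $C^\infty$-close to the identity, as Berger and Turaev proved \cite{BT}. We ask how large it can be at a given distance from a rotation when the map is analytic.

This question arose in the work of Ledrappier, Shub, Sim\'o and Wilkinson \cite{LSSW}. They considered the twist map $f_\varepsilon$ of the sphere, which turns each parallel through an angle equal to $\varepsilon$ times an affine function of its height, and studied the mean entropy
\begin{equation}\label{Eq:mean}
\bar h(\varepsilon)=\int_{SO(3)}h(g\circ f_\varepsilon)\,dg .
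\end{equation}
Their aim was to compare $\bar h(\varepsilon)$ with the exponent of random products of the maps $g\circ f_\varepsilon$, as Dedieu and Shub had done for matrices \cite{DS}. For small $\varepsilon$ their computations pointed to exponentially small upper and lower bounds for $\bar h(\varepsilon)$. To our knowledge neither bound has been proved.

Two groups of results come close to the upper bound. The first starts from Neishtadt's theorem \cite{Neishtadt}, by which an analytic near-the-identity map is exponentially close to the time-one map of a flow (see also \cite{BG,GVflow}). It includes exponential bounds for the splitting of a given separatrix \cite{FS}. These results do not estimate the entropy. Moreover, a map close to an arbitrary rotation need not have an iterate which is $O(\varepsilon)$-close to the identity on the whole sphere.

The second group belongs to KAM theory. Arnold, Kozlov and Neishtadt \cite{AKN} conjectured that the invariant tori of a generic analytic quasi-integrable system with two degrees of freedom miss only a set of exponentially small measure. Biasco and Chierchia \cite{BC1,BC2} obtained a bound of this kind for natural Hamiltonians with generic potentials. Their approach requires a twist condition inside every resonant island. A rotation has no twist, and a perturbation of it can be arbitrarily degenerate. In fact, successive approximations by conjugates of rotations produce ergodic real-analytic maps of the annulus and of the sphere \cite{Berger,Delaporte}, so one cannot count on invariant curves.

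Here we prove the upper bound, for each map separately. Every analytic area-preserving map which is $\varepsilon$-close to a rotation has entropy at most $\exp(-c/\varepsilon)$, where $c$ depends only on the domain of analyticity. The same estimate holds near the identity on any closed surface. For an arbitrary quasi-integrable map of an annulus we get $\exp(-c/\sqrt\varepsilon)$, and near a Diophantine rotation we get a doubly exponential bound. We do not prove the lower bound suggested in \cite{LSSW}.

The main step turns an almost invariant vector field into a family of norms which the derivative of the map almost preserves. It needs no information on the zeros of the field. We apply it to the interpolating vector fields of Gelfreich and Vieiro \cite{GV18,GVNekh,GVflow}, and we estimate these fields by their method, which combines a complex parameter with the maximum principle. The reduction to periodic resonances goes back to Lochak \cite{Lochak} and was carried out for iterates of maps in \cite{GVNekh}. In those papers convexity confines an orbit to one resonant neighbourhood. In our problem an orbit can travel through many of them, and we show that the period of the resonance does not change on the way.

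Section~\ref{Se:results} states the results and reduces the cases of the sphere and the annulus to a bound for derivatives along finite orbits. Section~\ref{Se:plan} contains two elementary lemmas and an outline of the argument. In Section~\ref{Se:averaging} we prove a chain rule for discrete averages, and in Section~\ref{Se:identity} we use it to treat maps which are close to the identity in suitable charts. Section~\ref{Se:window} completes the proof. Diophantine rotations are the subject of Section~\ref{Se:dioph}, and Section~\ref{Se:final} discusses the scope of the results.

\section{Entropy of a map close to a rotation}\label{Se:results}

Let $M\subset\R^d$ be a compact real-analytic surface, possibly with boundary, equipped with a smooth Riemannian metric. Integrals over $M$ are taken with respect to the Riemannian area. Let $f$ be a smooth injective area-preserving map with bounded derivative, and let $E$ be a measurable set with $f(E)\subset E$. By the subadditive ergodic theorem the exponent $\lambda(x)=\lim n^{-1}\log\|Df^n(x)\|$ exists almost everywhere on $E$, and
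\begin{equation}\label{Eq:subadd}
0\le\int_E\lambda\le\frac1n\int_E\log\|Df^n\|\qquad\text{for every } n\ge1 .
\end{equation}
If $f$ is a diffeomorphism of a closed surface $M$, its metric entropy $h(f)$ is the mean value of $\lambda$ over $M$ \cite{Pesin}.

For a closed surface we fix a complexification of $M$ in $\C^d$ and a small $r>0$. Let $M_r$ be the part of the complexification at distance less than $r$ from $M$. We say that $f$ is {\em $\varepsilon$-close} to $g$ if both maps extend holomorphically to $M_r$ and $|f-g|\le\varepsilon$ there. The round sphere $S^2\subset\R^3$ is complexified by the quadric $x^2+y^2+z^2=1$, and in this case $M_r$ is invariant under $SO(3)$.

\begin{thm}[maps close to a rotation]\label{Thm:sphere}
There are $c,\varepsilon_0>0$, depending only on $r$, with the following property. If $0<\varepsilon\le\varepsilon_0$ and an area-preserving diffeomorphism $f$ of $S^2$ is $\varepsilon$-close to some $g\in SO(3)$, then
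\[
h(f)\le\exp(-c/\varepsilon).
\]
\end{thm}

The twist map $f_\varepsilon$ is holomorphic on the whole quadric and is $O(\varepsilon)$-close to the identity. Hence, with a different $c>0$, the mean \eqref{Eq:mean} satisfies
\[
\bar h(\varepsilon)\le\sup_{g\in SO(3)}h(g\circ f_\varepsilon)\le\exp(-c/\varepsilon)
\]
for all small $\varepsilon>0$.

\begin{thm}[maps close to the identity]\label{Thm:surface}
For every closed surface $M$ there are $c,\varepsilon_0>0$, depending only on $M$ and $r$, such that $h(f)\le\exp(-c/\varepsilon)$ whenever $0<\varepsilon\le\varepsilon_0$ and $f$ is an area-preserving diffeomorphism of $M$ which is $\varepsilon$-close to the identity.
\end{thm}

Let $\T=\R/\Z$. A map $(I,\varphi)\mapsto(\bar I,\bar\varphi)$ of an annulus in $\R\times\T$ is {\em exact} if the form $\bar I\,d\bar\varphi-I\,d\varphi$ is exact. Such a map preserves area.

\begin{thm}[quasi-integrable maps]\label{Thm:annulus}
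For every $r\in(0,1]$ there are $c,\varepsilon_0>0$ with the following property. Let
\[
f(I,\varphi)=\bigl(I+a(I,\varphi),\ \varphi+\omega(I)+b(I,\varphi)\bigr)
\]
be an exact real-analytic map. Suppose that on the set where $\dist(I,[-1,1])<r$ and $|\operatorname{Im}\varphi|<r$ the functions $a,b,\omega$ are holomorphic and
\[
|a|,|b|\le\varepsilon\le\varepsilon_0,\qquad|\omega'|\le\kappa\le1/r .
\]
Let $E$ be the set of points whose forward orbits remain in $[-1,1]\times\T$. Then
\[
\int_E\lambda\le\exp\left(-\frac{c}{\varepsilon+\sqrt{\kappa\varepsilon}}\right).
\]
\end{thm}

No lower bound on $|\omega'|$ is assumed. Theorem~\ref{Thm:surface} is proved in Section~\ref{Se:identity}. For the other two theorems we use a statement in which the map has to be close to a rotation only locally, and the rotation may depend on the point.

From now on $C$ and $c$ denote positive constants which may change from line to line. Unless stated otherwise, they depend only on the surface and on the widths of the complex domains. In coordinates we use the maximum norm and the corresponding operator norm. For real $J_0$ we write
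\[
D(J_0;w,s)=\{\,(J,\varphi)\in\C\times\C/\Z:\ |J-J_0|<w,\ |\operatorname{Im}\varphi|<s\,\}.
\]
A {\em Hamiltonian} on such a domain $D$ is a continuous function $H(J,\varphi,t)$ on $D\times[0,1]$, holomorphic in $(J,\varphi)$ and real for real arguments. Its equations are $\dot J=-H_\varphi$, $\dot\varphi=H_J$.

Let $\A=[-2,2]\times\T$ carry the flat metric. We regard it as a surface in $\R^3$ by means of $\iota(I,\varphi)=(I,\cos2\pi\varphi,\sin2\pi\varphi)$. Let $U$ be an open subset of its interior, and let $f:U\to\A$ be injective, real-analytic and area-preserving. Fix $\sigma\in(0,1/2]$. An {\em $(\varepsilon,\ell)$-window} at $x\in U$ is a map
\[
\Theta(J,\varphi)=\bigl(\Theta_1(J,\varphi),\ \varphi+\Theta_2(J,\varphi)\bigr),
\]
where $\Theta_1,\Theta_2$ are holomorphic and bounded by $3$ on $D(0;1,\sigma)$, with two properties.
\begin{enumerate}[(W1)]
\item $\Theta$ embeds $(-1,1)\times\T$ into $U$, and $x\in\Theta(\{0\}\times\T)$. At real points $|D\Theta\,v|\ge\ell|v|$ and $|D\Theta_2\,v|\le|v|/10$ for all $v\in\R^2$.
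\item There are $\theta\in\R$ and a Hamiltonian $P$ on $D(0;1,\sigma)$ with $|P|\le\varepsilon$, such that the time-one map $g$ of $\theta J+P$ satisfies $f\circ\Theta=\Theta\circ g$ on $(-\frac12,\frac12)\times\T$.
\end{enumerate}

\begin{thm}[growth of derivatives]\label{Thm:growth}
There are $c,C,\varepsilon_0>0$, depending only on $\sigma$, with the following property. Let $0<\varepsilon\le\varepsilon_0$ and $T=\exp(c/\varepsilon)$. For every $f$ as above there is a Borel function $\Gamma\ge0$ on $\A$ such that $\int_\A\Gamma\le1/T$ and
\begin{equation}\label{Eq:growth}
\log\|Df^n(x)\|\le C\varepsilon^{-2}+\sum_{k=0}^{n-1}\Gamma(f^k(x))
\end{equation}
whenever $n\le T$ and each of the points $x,f(x),\dots,f^n(x)$ has an $(\varepsilon,T^{-2})$-window.
\end{thm}

Windows are supplied by a standard suspension, which we recall in Appendix~\ref{Se:suspension}.

\begin{lemma}\label{Le:suspension}
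Let $0<\ell\le1$ and let the annulus $|I-I_0|<\ell$ lie in $U$. Suppose that in the variables $J=(I-I_0)/\ell$ and $\varphi$ the map $f$ is exact and has the form $(J+a,\varphi+\theta+b)$, where $\theta\in\R$ and $a,b$ are holomorphic and bounded by $\varepsilon$ on $D(0;1,2\sigma)$. If $\varepsilon$ is small in terms of $\sigma$, then every point of the circle $I=I_0$ has a $(C\varepsilon,\ell/2)$-window with $\Theta_2=0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Thm:annulus}]
On $U=\{|I|<1+r/2\}$ the map is the composition of the integrable map with a map $C^1$-close to the identity, so it is injective. Put
\[
\varepsilon_1=\varepsilon+\sqrt{\kappa\varepsilon},\qquad\ell=\min\{r/2,\sqrt{\varepsilon/\kappa}\},\qquad\sigma=r/2 ,
\]
with $\ell=r/2$ if $\kappa=0$. Then $\varepsilon/\ell\le C\varepsilon_1$, $\varepsilon+\kappa\ell\le\varepsilon_1$ and $\ell\ge c\varepsilon_1$. By Lemma~\ref{Le:suspension} with $\theta=\omega(I_0)$, every point of $[-1,1]\times\T$ has a $(C\varepsilon_1,c\varepsilon_1)$-window. We apply Theorem~\ref{Thm:growth} with $C\varepsilon_1$ in place of $\varepsilon$ and $n=\lfloor T\rfloor$, and integrate over $E$. By \eqref{Eq:subadd} we get $\int_E\lambda\le C\varepsilon_1^{-2}/T$. The factor $C\varepsilon_1^{-2}$ is absorbed by decreasing the constant in the exponent.
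\end{proof}

On the sphere without its poles we use the coordinates
\[
z=I,\qquad x\pm iy=\sqrt{1-I^2}\;\e^{\pm2\pi i\varphi},
\]
in which the area form is proportional to $dI\wedge d\varphi$. Let $R_\theta$ be the rotation $\varphi\mapsto\varphi+\theta$.

\begin{lemma}\label{Le:poles}
There are $C_1$ and $\sigma$, depending only on $r$, such that the following holds for small $\varepsilon$. Let an area-preserving diffeomorphism $f$ of $S^2$ be $\varepsilon$-close to $R_\theta$, where $C_1\varepsilon<|\theta|\le1/2$. Then $f$ is conjugate, by an area-preserving diffeomorphism, to a map $\tilde f$ which fixes the poles, satisfies $\|D\tilde f\|\le2$, and has a $(C\varepsilon,c(1-I^2))$-window with $\Theta_2=0$ at every other point $(I,\varphi)$.
\end{lemma}

\begin{proof}
In the coordinates $(x,y)$ near a pole, $f-R_\theta$ is $O(\varepsilon)$ in the $C^1$ norm, and $\|(\Id-R_\theta)^{-1}\|\le C/|\theta|$. If $C_1$ is large, the contraction principle gives a fixed point of $f$ within distance $C\varepsilon/|\theta|$ of each pole.

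For $a\in\R^4$ let $\Phi_a$ be the time-one map of the Hamiltonian
\[
(a_1x+a_2y)(1+z)+(a_3x+a_4y)(1-z)
\]
on $S^2$. The map which sends $a$ to the pair of images of the poles under $\Phi_a$ has an invertible derivative at $a=0$. So there is $a$ with $|a|\le C\varepsilon/|\theta|$ such that $\Phi_a$ takes the poles to the two fixed points. Put $\tilde f=\Phi_a^{-1}\circ f\circ\Phi_a$. The difference $\Phi_a^{-1}\circ R_\theta\circ\Phi_a-R_\theta$ depends smoothly on $(a,\theta)$ and vanishes if $a=0$ or $\theta=0$. It is therefore $O(|a||\theta|)=O(\varepsilon)$. For large $C_1$ we conclude that $|\tilde f-R_\theta|\le C\varepsilon$ on $M_{r/2}$. In particular $\|D\tilde f\|\le2$ on $S^2$.

Let $|I_0|<1$, $\rho=\sqrt{1-I_0^2}$ and $\ell=\sigma\rho^2$. Consider a point $\xi=(x,y,z)$ with $|I-I_0|<\ell$ and $|\operatorname{Im}\varphi|<2\sigma$. If $\sigma$ is small, then $\xi\in M_{r/4}$, the distance from $\xi$ to one of the poles is at most $C\rho$, and $|x\pm iy|\ge c\rho$. Let $\xi'=(x',y',z')=R_\theta^{-1}\tilde f(\xi)$. Since the poles are fixed, the Cauchy estimates give $|\xi'-\xi|\le C\varepsilon\rho$. Consequently
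\[
x'\pm iy'=(x\pm iy)(1+O(\varepsilon)).
\]
The quotient of these two equalities shows that the angle changes by $O(\varepsilon)$. Their product shows that $|z'^2-z^2|\le C\varepsilon\rho^2$. If $\rho\le1/2$, then $|z'+z|\ge1$ and $|z'-z|\le C\varepsilon\ell$. If $\rho>1/2$, the same bound follows from $|\xi'-\xi|\le C\varepsilon$. Finally, $\tilde f$ is exact because it fixes the poles and preserves the area of each polar cap. Now Lemma~\ref{Le:suspension} applies.
\end{proof}

\begin{lemma}\label{Le:caps}
Let $\tilde f$ be a real-analytic area-preserving diffeomorphism of $S^2$ which fixes the poles and satisfies $\|D\tilde f\|\le2$. Suppose that every other point $(I,\varphi)$ has an $(\varepsilon,\varepsilon^2(1-I^2))$-window. If $\varepsilon$ is small in terms of $\sigma$, then $h(\tilde f)\le\exp(-c/\varepsilon)$.
\end{lemma}

\begin{proof}
Take $T$ from Theorem~\ref{Thm:growth} and $n=\lfloor T\rfloor$. The two caps defined by $\varepsilon^2(1-I^2)<T^{-2}$ have area at most $C\varepsilon^{-2}T^{-2}$. So the points which visit them at one of the times $0,\dots,n$ form a set of area at most $C\varepsilon^{-2}/T$. On this set we use $n^{-1}\log\|D\tilde f^n\|\le1$. The remaining points satisfy \eqref{Eq:growth} in the flat metric. Outside the caps the flat and the round norms differ by a factor of at most $CT$, so \eqref{Eq:growth} also holds in the round metric, with a larger $C$. Now \eqref{Eq:subadd} gives $h(\tilde f)\le C\varepsilon^{-2}/T$.
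\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:sphere}]
After conjugating by a rotation we have $g=R_\theta$ with $|\theta|\le1/2$. If $|\theta|\le C_1\varepsilon$, then $f$ is $C\varepsilon$-close to the identity and Theorem~\ref{Thm:surface} applies. Otherwise we use Lemma~\ref{Le:poles}, and then Lemma~\ref{Le:caps} with $C\varepsilon$ in place of $\varepsilon$.
\end{proof}

\section{Elementary bounds and plan of the proof}\label{Se:plan}

Suppose for a moment that an area-preserving map $F$ preserves a vector field $X$. Then $DF$ preserves the area $|X\wedge v|$ of the parallelogram spanned by $X$ and a tangent vector $v$. If $v$ is parallel to $X\ne0$, it also preserves the ratio $|v|/|X|$. We combine these two quantities into a norm which tolerates both an error in the invariance and zeros of $X$. For $0<\tau\le1$ and vectors $X,v$ of a Euclidean plane put
\[
|v|_X=|X\wedge v|+\frac{\tau^2|v|}{|X|+\tau}\,.
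\]
If $\Lambda\ge1$ and $|X|\le\Lambda$, then
\begin{equation}\label{Eq:distortion}
\frac{\tau^2}{2\Lambda}|v|\le|v|_X\le2\Lambda|v| .
\end{equation}

\begin{lemma}[adapted norms]\label{Le:norm}
Let $A$ be an area-preserving linear map between Euclidean planes. Suppose that $\|A\|\le\Lambda$, $|X|\le\Lambda$ and $|AX-X'|\le\tau^3$. Then for every $v$
\[
|Av|_{X'}\le\|A\|^2\,(1+3\Lambda^2\sqrt\tau)\,|v|_X .
\]
If $|X|\ge\sqrt\tau$, the factor $\|A\|^2$ can be omitted.
\end{lemma}

\begin{proof}
Write $s=\tau^2|v|/(|X|+\tau)$ and $s'=\tau^2|Av|/(|X'|+\tau)$. Since $A$ preserves area, $\|A^{-1}\|=\|A\|\ge1$ and
\begin{equation}\label{Eq:wedge}
|X'\wedge Av|\le|X\wedge v|+\tau^3\Lambda|v|\le|X\wedge v|+2\Lambda^2\tau s .
\end{equation}
From $|X|\le\|A\|(|X'|+\tau^3)$ we get $|X|+\tau\le\|A\|(1+\tau^2)(|X'|+\tau)$. Hence $s'\le\|A\|^2(1+\tau^2)s$, and adding \eqref{Eq:wedge} proves the first claim.

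Now let $|X|\ge\sqrt\tau$. Splitting $v$ into components parallel and orthogonal to $X$, we obtain
\[
|Av|\le\frac{|AX|}{|X|}\,|v|+\Lambda\frac{|X\wedge v|}{|X|}\,.
\]
As $|AX|\le|X'|+\tau$, this gives
\[
s'\le\frac{\tau^2|v|}{|X|}+\Lambda\tau\frac{|X\wedge v|}{|X|}\le(1+\sqrt\tau)\,s+\Lambda\sqrt\tau\,|X\wedge v| .
\]
Adding \eqref{Eq:wedge} proves the second claim.
\end{proof}

The next lemma is a quantitative form of the fact that the derivative of a function vanishes almost everywhere on its zero set. Let $\B=\{z\in\C^2:|z|<1\}$ and $\Sigma=[-\frac14,\frac14]^2$.

\begin{lemma}\label{Le:zeros}
Let $u:\B\to\C^2$ be holomorphic, real at real points, and bounded by $1$. Then for every $a>0$
\[
\int_{\{z\in\Sigma:\ |u(z)|\le a\}}\|Du\|\le C\sqrt a ,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $v$ be a component of $u$ and let $\partial$ be one of the two partial derivatives. The functions $\partial v$ and $\partial^2v$ are bounded on $\Sigma$ by the Cauchy estimates. Integration by parts gives
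\[
\int_\Sigma\frac{a\,(\partial v)^2}{a^2+v^2}=\int_\Sigma\partial v\;\partial\Bigl(\arctan\frac va\Bigr)\le C .
\]
Where $|v|\le a$, the first integrand is at least $(\partial v)^2/(2a)$. It remains to use the Cauchy--Schwarz inequality.
\end{proof}

Let us explain how the lemmas are used. If $F$ is $\beta$-close to the identity, a linear combination of about $1/\beta$ iterates of a point defines a vector field $X$ which is invariant up to an exponentially small error. We can then take $\tau$ exponentially small. By Lemma~\ref{Le:norm}, the adapted norm grows noticeably only where $|X|<\sqrt\tau$. At these points the displacement of $F$ is exponentially small, and by Lemma~\ref{Le:zeros} so is the integral of $\log\|DF\|$ over them.

To prove Theorem~\ref{Thm:growth} we normalise the map near a given point until we meet a resonance of order at most $c/\varepsilon$. If there is none, the map is exponentially close to an integrable one and the orbit stays near a circle for an exponentially long time. If we meet a resonance of order $q$, then $f^q$ is $O(\varepsilon)$-close to the identity in a chart around the point. We show that $q$ is constant along an orbit made of resonant points. The charts change along the orbit, but the field $X$ is computed from iterates of $f^q$ in the ambient space. Thus a single family of norms serves the whole orbit.

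\begin{remark}
The normalisation is needed to obtain $1/\varepsilon$ in the exponent. Without it, the a priori distance from $f^q$ to the identity is $\dist(q\theta,\Z)+O(q\varepsilon)$. For a badly approximable $\theta$ this bound is at least of order $\sqrt\varepsilon$ for every $q$.
\end{remark}

\section{A chain rule for discrete averages}\label{Se:averaging}

Let $u:\B\to\C^2$ be holomorphic with $|u|\le\beta$, and let $G=\id+u$. For a function $g$ put
\begin{equation}\label{Eq:Dm}
\Delta g=g\circ G-g,\qquad\mathcal D g=\sum_{k=1}^m\frac{(-1)^{k-1}}k\Delta^kg,\qquad m=\left\lfloor\frac1{8\beta}\right\rfloor .
\end{equation}
The field $\mathcal D\,\id$ is the interpolating vector field of \cite{GVNekh,GVflow}. Let $Y$ be its value at the origin. We need to know that $\mathcal D$ acts on other functions almost as the derivative along this field. We also need a lower bound for $|Y|$.

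\begin{lemma}\label{Le:chain}
There are absolute constants $\beta_0,C>0$ such that if $\beta\le\beta_0$, then
\begin{equation}\label{Eq:chain}
|\mathcal Dg(0)-Dg(0)Y|\le C\,2^{-m}\sup|g|
\end{equation}
for every bounded holomorphic function $g$ on $\frac34\B$. In addition,
\begin{equation}\label{Eq:Yu}
|Y-u(0)|\le\tfrac12|u(0)| .
\end{equation}
\end{lemma}

\begin{proof}
As in \cite{GVflow}, we replace $G$ by $G_\mu=\id+\mu u$ with complex $\mu$, and write $\Delta_\mu,\mathcal D_\mu,Y_\mu$ for the resulting objects, keeping the same $m$. For $1\le k\le m$ put $\mu_k=1/(2k\beta)\ge4$. If $|\mu|\le\mu_k$, then the points $z_j=G_\mu^j(0)$, $j\le k$, depend holomorphically on $\mu$ and satisfy $|z_j|\le1/2$.

Consider first the operator $\mathcal Tg=g\circ G_\mu$ on formal power series in $\mu$ whose coefficients are holomorphic germs at the origin. The operator $\Delta_\mu=\mathcal T-1$ raises the order in $\mu$. So $\mathcal T^t=\sum_{k\ge0}\binom tk\Delta_\mu^k$ is well defined, and it is polynomial in $t$ at each order in $\mu$. The identity $\mathcal T^t(g_1g_2)=\mathcal T^tg_1\cdot\mathcal T^tg_2$ holds for all positive integers $t$, and hence for all $t$. Differentiating it at $t=0$, we see that
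\[
\partial=\sum_{k\ge1}\frac{(-1)^{k-1}}k\Delta_\mu^k
\]
is a derivation. Writing $g=g(0)+Dg(0)z+\sum z_iz_jg_{ij}(z)$, where $z_i$ are for the moment the coordinates of $z$, we get $(\partial g)(0)=Dg(0)(\partial\,\id)(0)$. Since $\mathcal D_\mu$ agrees with $\partial$ up to order $m$, the function
\[
\mu\mapsto\mathcal D_\mu g(0)-Dg(0)Y_\mu
\]
has a zero of order at least $m+1$ at $\mu=0$. For $|\mu|\le4$ we have $|\Delta_\mu^kg(0)|\le2^k\sup|g|$ and $|\Delta^k_\mu\id(0)|\le2^k$, so this function is bounded by $C2^m\sup|g|$. The Schwarz lemma gives the additional factor $4^{-m-1}$ at $\mu=1$, which proves \eqref{Eq:chain}.

For the second claim let $|\mu|\le\mu_k$. As $\|Du\|\le C\beta$ for $|z|\le1/2$, the iterates $z_j$ with $j\le k$ satisfy
\[
|u(z_j)|\le(1+C|\mu|\beta)^j|u(0)|\le C|u(0)| .
\]
Since $\Delta_\mu^k\id=\mu\,\Delta_\mu^{k-1}u$, it follows that $|\Delta_\mu^k\id(0)|\le C2^{k-1}\mu_k|u(0)|$. This function of $\mu$ has a zero of order at least $k$, so at $\mu=1$ it is bounded by $C(4k\beta)^{k-1}|u(0)|$. Using $4k\beta\le1/2$ we obtain
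\[
|Y-u(0)|\le C|u(0)|\sum_{k=2}^m4\beta\,2^{2-k}\le8C\beta|u(0)| ,
\]
and \eqref{Eq:Yu} holds for small $\beta_0$.
\end{proof}

\section{Lyapunov exponents of a near-the-identity map}\label{Se:identity}

Let $M\subset\R^d$ be a compact surface as in Section~\ref{Se:results}, and let $F$ be a smooth area-preserving map from an open subset of the interior of $M$ to $M$. A {\em $(\beta,L)$-chart} for $F$ at $x$ is a holomorphic map $\psi:\B\to\C^d$ with $\psi(0)=x$ and $|\psi|\le L$ which has two properties.
\begin{enumerate}[(C1)]
\item $\psi$ embeds the real square $\B\cap\R^2$ into the domain of $F$, and $|D\psi(z)v|\ge|v|/L$ for real $z$ and $v$.
\item There is a holomorphic map $u:\B\to\C^2$, real at real points and bounded by $\beta$, such that $F(\psi(z))=\psi(z+u(z))$ whenever $z$ and $z+u(z)$ lie in the real square.
\end{enumerate}
Charts at different points need not be related to each other, and we allow $L$ to be exponentially large.

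\begin{thm}\label{Thm:charts}
There are $c_0,C,\beta_0>0$, depending only on $M$, with the following property. Let $0<\beta\le\beta_0$ and $L=\exp(c_0/\beta)$. For every $F$ there is a Borel function $\Gamma\ge0$ on $M$ such that $\int_M\Gamma\le1/L$ and
\begin{equation}\label{Eq:charts}
\log\|DF^n(x)\|\le\frac C\beta+\sum_{k=0}^{n-1}\Gamma(F^k(x))
\end{equation}
whenever $F$ has a $(\beta,L)$-chart at each of the points $x,F(x),\dots,F^n(x)$. There is no restriction on $n$.
\end{thm}

\begin{proof}
Let $m$ be as in \eqref{Eq:Dm} and put $\tau=2^{-m/4}$. We write $a\lesssim b$ if $a\le CL^kb$, where $k$ is an absolute constant. We choose $c_0$ and $\beta_0$ so small that $L$, and each of the finitely many factors $CL^k$ used below, is at most $\tau^{-1/12}$. Let $Z$ be the set of points at which $F$ has a $(\beta,L)$-chart.

{\em The vector field.} Whenever the iterates are defined, put
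\[
\hat X(x)=\sum_{k=1}^m\frac{(-1)^{k-1}}k\sum_{j=0}^k(-1)^{k-j}\binom kjF^j(x)\in\R^d ,
\]
and let $X(x)$ be the orthogonal projection of $\hat X(x)$ to $T_xM$. This definition does not involve a chart.

Let $x\in Z$ and let $\psi$ be a chart at $x$. In the notation of Section~\ref{Se:averaging},
\[
\hat X(x)=\mathcal D\psi(0),\qquad\hat X(F(x))=\mathcal D(\psi\circ G)(0).
\]
The vector $V=D\psi(0)Y$ is tangent to $M$ at $x$, and $D(\psi\circ G)(0)Y=DF(x)V$. Applying \eqref{Eq:chain} to the components of $\psi$ and $\psi\circ G$, we get
\[
|X(x)-V|\lesssim\tau^4,\qquad|X(F(x))-DF(x)V|\lesssim\tau^4 .
\]
By (C1), \eqref{Eq:Yu} and the Cauchy estimates there is $\Lambda\lesssim1$ such that $\|DF\|\le\Lambda$ and $|X|\le\Lambda$ on $Z$. Therefore
\begin{equation}\label{Eq:invariance}
|DF(x)X(x)-X(F(x))|\le\tau^3\qquad\text{for all }x\in Z.
\end{equation}
Also, \eqref{Eq:Yu} gives $|u(0)|\le2|Y|\lesssim|V|$. Hence
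\begin{equation}\label{Eq:displacement}
\dist(x,F(x))\lesssim|X(x)|+\tau^4\qquad\text{for all }x\in Z.
\end{equation}

{\em The points where the field is small.} Let $Z_0=\{x\in Z:|X(x)|<\sqrt\tau\}$. By (C1), short paths can be lifted to a chart. More precisely, if $z\in\Sigma$ and $\dist(y,\psi(z))\le c/L$, then $y=\psi(z')$ for a real $z'$ with
\begin{equation}\label{Eq:lift}
|z'-z|\le CL\dist(y,\psi(z))\le\tfrac14 .
\end{equation}
Take a maximal $c/L$-separated subset $\{x_i\}$ of $Z_0$. It has at most $CL^2$ points. Let $\psi_i$ be a chart at $x_i$, and $u_i$ the corresponding map in (C2). By \eqref{Eq:lift}, every $x\in Z_0$ has the form $\psi_i(z)$ with $z\in\Sigma$. By \eqref{Eq:displacement} and \eqref{Eq:lift}, $F(x)=\psi_i(z')$ with $|z'-z|\lesssim\sqrt\tau$. As $\psi_i$ is injective on the real square, $z'=z+u_i(z)$. Thus $Z_0$ is contained in the compact set
\[
W=\bigcup_i\psi_i(W_i),\qquad W_i=\{z\in\Sigma:\ |u_i(z)|\le\tau^{1/3}\}.
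\]
On the real square $|z|\le1/2$, the matrix of the metric in the chart $\psi_i$, its inverse and its first derivatives are all $\lesssim1$. It follows that
\[
0\le\log\|DF(\psi_i(z))\|\lesssim|u_i(z)|+\|Du_i(z)\|\qquad\text{for }z\in\Sigma .
\]
We integrate over $W_i$, use Lemma~\ref{Le:zeros} and sum over $i$ to obtain
\begin{equation}\label{Eq:W}
\int_W\log\|DF\|\lesssim\tau^{1/6}.
\end{equation}

{\em The function $\Gamma$.} Put $\Gamma=3\Lambda^2\sqrt\tau$ outside $W$, and $\Gamma=3\Lambda^2\sqrt\tau+2\log\|DF\|$ on $W$. By \eqref{Eq:W} we have $\int_M\Gamma\lesssim\tau^{1/6}$, so $\int_M\Gamma\le\tau^{1/12}\le1/L$. By \eqref{Eq:invariance} and Lemma~\ref{Le:norm},
\[
|DF(x)v|_{X(F(x))}\le\e^{\Gamma(x)}\,|v|_{X(x)}\qquad\text{for all }x\in Z,\ v\in T_xM .
\]
We multiply these inequalities along the orbit and use \eqref{Eq:distortion} at its two ends. Since $\log(4\Lambda^2\tau^{-2})\le C/\beta$, the result is \eqref{Eq:charts}.
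\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:surface}]
Near any $x\in M$ the complexification is a graph over the complexified tangent plane. We identify this plane with $\C^2$ by a real orthonormal basis and denote the projection onto it by $\pi$. Let $\psi(z)$ be the point of the graph over $\rho z$, where $\rho>0$ is small and independent of $x$. Then (C2) holds for $F=f$ with $u=\rho^{-1}\pi(f\circ\psi-\psi)$. So $f$ has a $(C\varepsilon,C)$-chart at every point, and Theorem~\ref{Thm:charts} applies with $\beta=C\varepsilon$. We integrate \eqref{Eq:charts}, divide by $n$ and let $n\to\infty$. By \eqref{Eq:subadd}, $\int_M\lambda\le\exp(-c_0/\beta)$.
\end{proof}

\section{Dynamics inside a window}\label{Se:window}

In this section we prove Theorem~\ref{Thm:growth}.

\subsection{Normal form up to the first resonance}

We use a finite number of steps of the usual quadratic KAM iteration. The domain follows a given point, and the iteration stops when a divisor becomes too small, so no twist is needed. Most of the analyticity strip is spent in the first and in the last steps. This avoids a logarithmic loss in the exponent.

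\begin{lemma}\label{Le:normal}
There are positive constants $A,K_*,\delta$, depending only on $\sigma$, with the following property. Let $\gamma=A\varepsilon\le1$ and $Q\ge K_*$. Let $H=\theta J+P$ be a Hamiltonian on $D(0;1,\sigma)$ with $\theta\in\R$ and $|P|\le\varepsilon$, and let $y\in\{0\}\times\T$. Then there are $w\in[1/Q,1/4]$, a real point $(J_*,\varphi_*)$ and a time-dependent real-analytic symplectic change of variables
\[
\Psi_t:D(J_*;w,\sigma/2)\to D(0;1/4,\sigma),\qquad\Psi_0=\Psi_1=\Psi,
\]
with $\Psi(J_*,\varphi_*)=y$, $|\Psi-\id|\le1/10$ and $\|D\Psi-\Id\|\le1/10$. It transforms $H$ into $N(J)+P_*(J,\varphi,t)$, where
\[
|N'-\theta|\le\gamma,\qquad|N''|\le\gamma ,
\]
and one of the following alternatives holds for $\theta_*=N'(J_*)$.
\begin{enumerate}[(i)]
\item $w=1/Q$ and $|P_*|\le\e^{-\delta Q}$.
\item There is an integer $q$ with $1\le q\le1/w$ and $\dist(q\theta_*,\Z)<2\gamma$. Moreover, $|\nabla P_*|\le\gamma w^2$ on $D(J_*;w/2,\sigma/4)$, where the gradient is taken in $(J,\varphi)$.
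\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=\sigma/40$. Let $n\ge0$ be the largest integer with $(4/5)^nQ\ge K_*$. For $0\le j\le n$ define
\[
K_j=(4/5)^{n-j}Q,\qquad\delta_j=\delta\Bigl(K_j^{-1/2}+(K_j/Q)^{1/2}\Bigr),\qquad\eta_j=\e^{-K_j\delta_j},
\]
and put $w_j=1/K_j$ and $s_j=\sigma-\sum_{i<j}\delta_i$. Summing two geometric series we get $\sum\delta_j\le20\delta$, so $s_j\ge\sigma/2$. Since $(5/4)^{3/2}<3/2$, we also have
\begin{equation}\label{Eq:eta}
\eta_j^{3/2}\le\eta_{j+1},\qquad\eta_j\le\e^{-\delta\sqrt{K_j}},\qquad\eta_0\ge\e^{-K_*},\qquad\eta_n\le\e^{-\delta Q}.
\end{equation}
The constants $C$ below do not depend on $K_*$. By the second inequality we can fix $K_*\ge4$ so large that, for all these constants,
\begin{equation}\label{Eq:small}
CK_j^4\,\eta_j^{1/2}\le1,\qquad\sum_j\eta_j^{1/2}\le\frac1{20}\,.
\end{equation}
Then we put $A=\e^{K_*}$.

We construct coordinates in which $y$ is a real point $(J_j,\varphi_j)$ and the Hamiltonian on $D_j=D(J_j;w_j,s_j)$ has the form $N_j(J)+P_j$, with
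\begin{equation}\label{Eq:induction}
|P_j|\le\gamma\eta_j,\qquad|N_j'-\theta|,\ |N_j''|\le\gamma\sum_{i<j}\eta_i^{1/2}.
\end{equation}
For $j=0$ the original coordinates will do, since $\varepsilon\le\gamma\eta_0$. We stop if $j=n$, and then (i) holds. We also stop if $\dist(qN_j'(J_j),\Z)<2\gamma$ for some integer $1\le q\le K_j$. Then (ii) holds with $w=w_j$, because the Cauchy estimates bound the gradient of $P_j$ by $CK_j\gamma\eta_j\le\gamma w_j^2$.

Suppose that we do not stop at stage $j$. We omit the index in $K_j,w_j,\eta_j,N_j,P_j$. For $|J-J_j|<w$ and $0<|k|\le K$ we have $|kN'(J)-kN'(J_j)|\le K\gamma w=\gamma$. Hence
\begin{equation}\label{Eq:divisors}
\dist(kN'(J),\Z)\ge\gamma,\qquad|\operatorname{Im}kN'(J)|\le1 .
\end{equation}
Expand $P=\sum_kp_k(J,t)\e^{2\pi ik\varphi}$, and put
\[
\bar P(J)=\int_0^1p_0(J,t)\,dt,\qquad R=\sum_{|k|\le K}p_k\e^{2\pi ik\varphi}-\bar P .
\]
The equation $\chi_t+N'\chi_\varphi=R$ has a solution $\chi=\sum_{|k|\le K}\chi_k\e^{2\pi ik\varphi}$ which takes the same values at $t=0$ and $t=1$. Indeed, we take $\chi_0=\int_0^t(p_0-\bar P)\,dt'$ and, for $k\ne0$ and $\zeta=2\pi ikN'(J)$,
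\[
\chi_k=\e^{-\zeta t}\left(\frac1{\e^\zeta-1}\int_0^1\e^{\zeta t'}p_k(J,t')\,dt'+\int_0^t\e^{\zeta t'}p_k(J,t')\,dt'\right).
\]
This solution is real for real arguments. By \eqref{Eq:divisors} we have $|\e^\zeta-1|\ge c\gamma$. Since $|p_k|\le\gamma\eta\,\e^{-2\pi|k|s_j}$, it follows that
\[
|\chi|\le CK\eta,\qquad|R|\le CK\gamma\eta\qquad\text{on }D_j .
\]

On $D'=D(J_j;0.9w,s_j-\delta_j/2)$ each differentiation costs a factor of at most $CK$. Let $\Phi_t^s$ be the time-$s$ map of the Hamiltonian $\chi(\cdot,t)$, with $t$ frozen. By \eqref{Eq:small}, for $|s|\le1$ it maps $D''=D(J_j;0.85w,s_j-2\delta_j/3)$ into $D'$, and on $D''$
\[
|\Phi_t^s-\id|\le CK^2\eta\le\min\{w/20,\eta^{1/2}\},\qquad\|D\Phi_t^s-\Id\|\le CK^3\eta\le\eta^{1/2}.
\]
Put $(J_{j+1},\varphi_{j+1})=\Phi_0^{-1}(J_j,\varphi_j)$. As $w_{j+1}=0.8w$, we have $D_{j+1}\subset D''$.

We make the change of variables $\Phi_t^1$. Let $E$ be the momentum conjugate to $t$. In the extended phase space, the derivative of $E+N$ along the flow of $\chi$ equals $-R$. The new Hamiltonian is therefore
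\[
N-\int_0^1R\circ\Phi_t^s\,ds+P\circ\Phi_t^1=N_{j+1}+P_{j+1},
\]
where $N_{j+1}=N+\bar P$ and
\[
P_{j+1}=\sum_{|k|>K}p_k\e^{2\pi ik\varphi}+(P\circ\Phi_t^1-P)-\int_0^1(R\circ\Phi_t^s-R)\,ds .
\]
On $D_{j+1}$ the first term is at most $C\delta_j^{-1}\gamma\eta\,\e^{-2\pi K\delta_j}\le CK\gamma\eta^2$. The other two are at most $CK^4\gamma\eta^2$ by the mean value theorem. By \eqref{Eq:small} and \eqref{Eq:eta} we get $|P_{j+1}|\le\gamma\eta^{3/2}\le\gamma\eta_{j+1}$. Also $|\bar P'|,|\bar P''|\le CK^2\gamma\eta\le\gamma\eta^{1/2}$ on $D_{j+1}$. Thus \eqref{Eq:induction} holds for $j+1$.

Finally, $\Psi_t$ is the composition of the changes made before the stop. The bounds for $\Psi$ follow from the second inequality in \eqref{Eq:small}, since $\e^{1/20}-1<1/10$.
\end{proof}

\subsection{Derivatives along an orbit}

We now fix
\[
\gamma=A\varepsilon,\qquad Q=\frac1{100\gamma},\qquad\rho=\frac\sigma8,\qquad\beta=\frac{3\gamma}\rho,\qquad L=\exp(c_0/\beta),
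\]
where $c_0$ is given by Theorem~\ref{Thm:charts} for $M=\A$. Let $T=\exp(c/\varepsilon)$. We choose $c$ and then $\varepsilon_0$ so small that $Q\ge K_*$, $\gamma<\rho$, $\beta\le\beta_0$ and, for the constants $C$ which occur below,
\begin{equation}\label{Eq:T}
CQ^2\e^{-\delta Q}\le T^{-2},\qquad2Q\le T,\qquad CQT^2\le L .
\end{equation}
For $1\le q\le Q$ let $\Gamma_q$ be the function given by Theorem~\ref{Thm:charts} for $F=f^q$, and put $\Gamma=\sum_q\Gamma_q$. Then $\int_\A\Gamma\le Q/L\le1/T$.

Let $x_k=f^k(x)$, $0\le k\le n\le T$, be an orbit as in Theorem~\ref{Thm:growth}. At each $x_k$ we choose an $(\varepsilon,T^{-2})$-window $\Theta$ and apply Lemma~\ref{Le:normal} with $y=\Theta^{-1}(x_k)$. In the coordinates given by $\Theta\circ\Psi$, the iterates of $f$ are described by the flow of $N+P_*$, extended periodically in $t$, for as long as the trajectory stays in the domain of $\Psi$. At real points the derivative of $\Theta\circ\Psi$ is bounded by $C$, and its inverse is bounded by $CT^2$.

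{\bf\em Orbits with a non-resonant point.} Suppose that alternative (i) holds at some $x_k$. By the Cauchy estimates and \eqref{Eq:T}, the first and second derivatives of $P_*$ are at most $T^{-2}$ on the real annulus $|J-J_*|\le w/2$. During a time $T$, in either direction, the action changes by at most $1/T\le w/2$. So the trajectory of $(J_*,\varphi_*)$ stays in this annulus. Since $f$ is injective, it represents the whole orbit $x_0,\dots,x_n$.

A solution $(v_1,v_2)$ of the variational equation satisfies
\[
|\dot v_1|\le T^{-2}(|v_1|+|v_2|),\qquad|\dot v_2|\le\gamma|v_1|+T^{-2}(|v_1|+|v_2|).
\]
The logarithm of $T|v_1|+|v_2|$ therefore grows at a rate of at most $3/T$. Returning to the original coordinates, we get $\|Df^n(x)\|\le CT^3$. This implies \eqref{Eq:growth}.

{\bf\em Orbits of resonant points.} Suppose now that alternative (ii) holds at every $x_k$. Fix $k$, let $q=q_k$ be the least positive integer with $\dist(q\theta_*,\Z)<2\gamma$, and let $p$ be the integer nearest to $q\theta_*$. Then $q\le1/w\le Q$, and $p,q$ are coprime by minimality. Consequently
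\begin{equation}\label{Eq:gap}
\dist(j\theta_*,\Z)\ge\frac1q-2\gamma\ge98\gamma\qquad\text{for }0<j<q .
\end{equation}
On $D(J_*;w/2,\sigma/4)$ the equations of motion give $|\dot J|\le\gamma w^2$ and $|\dot\varphi-\theta_*|\le\gamma w$. So a trajectory which starts in $D(J_*;w/4,\sigma/8)$ stays in the larger domain for $0\le t\le q$, and during this time
\begin{equation}\label{Eq:period}
|J(t)-J(0)|\le\gamma w,\qquad|\varphi(t)-\varphi(0)-t\theta_*|\le\gamma .
\end{equation}

We draw two conclusions. First, consider
\[
\psi(z)=\iota\circ\Theta\circ\Psi\,(J_*+\rho wz_1,\ \varphi_*+\rho z_2),\qquad z\in\B .
\]
This map is bounded by $C$. It is injective on the real square, because $\Theta$ is an embedding, $\|D\Psi-\Id\|\le1/10$ and $2\rho<1$. At real points $|D\psi\,v|\ge|v|/(CQT^2)$. By \eqref{Eq:period}, the map
\[
u(z)=\left(\frac{J(q)-J(0)}{\rho w},\ \frac{\varphi(q)-\varphi(0)-p}\rho\right),
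\]
computed along the trajectory of $(J_*+\rho wz_1,\varphi_*+\rho z_2)$, is holomorphic and bounded by $\beta$ on $\B$. In view of \eqref{Eq:T}, $\psi$ is a $(\beta,L)$-chart for $f^{q_k}$ at $x_k$.

Second, $q_k$ does not depend on $k$. To see this, let $y$ be either $x_k$ or $f(x_k)$. In both cases its new action satisfies $|J-J_*|\le\gamma w<w/4$, so \eqref{Eq:period} applies to $y$. Let $d_j$ be the distance in $\T$ between the new angles of $y$ and $f^j(y)$. By \eqref{Eq:gap} and \eqref{Eq:period},
\[
d_q\le3\gamma,\qquad d_j\ge97\gamma\quad\text{for }0<j<q ,
\]
while the new actions of these points differ by at most $\gamma$. The original angle equals the new angle plus a periodic function. By (W1) and Lemma~\ref{Le:normal}, the Lipschitz constant of this function is at most $\frac1{10}+\frac1{10}\cdot\frac{11}{10}<\frac14$. Hence the distance between the original angles differs from $d_j$ by at most $\frac14\max\{d_j,\gamma\}$.

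It follows that $q_k$ is the least $j\ge1$ for which the original angles of $y$ and $f^j(y)$ are within $10\gamma$ of each other. This description does not refer to a window, and it holds both for $y=x_k$ and for $y=x_{k+1}$. Therefore $q_k=q_{k+1}$ for $k<n$.

Let $q$ be the common value, and write $n=n'q+j$ with $0\le j<q$. Theorem~\ref{Thm:charts} gives
\[
\log\|Df^{n'q}(x)\|\le\frac C\beta+\sum_{i=0}^{n'-1}\Gamma_q(x_{iq})\le\frac C\varepsilon+\sum_{k=0}^{n-1}\Gamma(x_k).
\]
By (W1) and (W2), $\|Df(x_k)\|\le CT^2$ for every $k$. So the last $j$ iterates add at most $Q\log(CT^2)\le C\varepsilon^{-2}$. This proves \eqref{Eq:growth} and completes the proof of Theorem~\ref{Thm:growth}.\qed

\section{Diophantine rotations}\label{Se:dioph}

Theorem~\ref{Thm:sphere} is uniform in the rotation. For almost every fixed rotation the entropy is much smaller, because a preliminary normalisation makes the perturbation exponentially small. Morbidelli and Giorgilli \cite{MG} used a two-step argument of this kind, under a convexity assumption, to estimate stability times near KAM tori. Our second step needs no assumption on the normal form.

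\begin{thm}\label{Thm:dioph}
Let $\alpha,\nu>0$ and suppose that $\dist(k\theta,\Z)\ge\alpha k^{-\nu}$ for all $k\ge1$. There are $c,\varepsilon_0>0$, depending only on $r,\alpha,\nu$, such that if $0<\varepsilon\le\varepsilon_0$ and an area-preserving diffeomorphism $f$ of $S^2$ is $\varepsilon$-close to $R_\theta$, then
\[
h(f)\le\exp\left(-\exp\bigl(c\,\varepsilon^{-1/(\nu+1)}\bigr)\right).
\]
\end{thm}

\begin{proof}
We may assume that $\alpha\le|\theta|\le1/2$. Lemma~\ref{Le:poles} gives a conjugate map $\tilde f$ and, at every point $(I,\varphi)$ other than a pole, a $(C\varepsilon,c(1-I^2))$-window $\Theta$ with $\Theta_2=0$. By construction, the frequency in (W2) is $\theta$. We apply Lemma~\ref{Le:normal} with
\[
\gamma=AC\varepsilon,\qquad Q=\bigl(\alpha/(3\gamma)\bigr)^{1/(\nu+1)}.
\]
For $1\le q\le Q$ we have $\dist(q\theta_*,\Z)\ge\alpha Q^{-\nu}-Q\gamma=2Q\gamma\ge2\gamma$. So alternative (i) holds.

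Let $\mu=\e^{-\delta Q/2}$, which is less than $w=1/Q$ for small $\varepsilon$. The substitution $J=J_*+\mu J'$ turns the Hamiltonian into
\[
\mu^{-1}\bigl(N(J_*+\mu J')-N(J_*)+P_*\bigr)=\theta_*J'+P',
\]
where $|P'|\le\frac12\gamma\mu+\mu\le2\mu$ on $D(0;1,\sigma/2)$. Hence
\[
(J',\varphi)\mapsto\Theta\circ\Psi(J_*+\mu J',\varphi)
\]
is a $(2\mu,c\mu(1-I^2))$-window at the same point, with $\sigma/2$ in place of $\sigma$. Lemma~\ref{Le:caps}, with $2\mu$ in place of $\varepsilon$, gives $h(f)\le\exp(-c/\mu)$. For small $\varepsilon$ this is at most $\exp(-\e^{\delta Q/4})$.
\end{proof}

\section{Concluding comments}\label{Se:final}

In all four entropy bounds, analyticity provides an almost invariant vector field, and preservation of area converts it into a bound for the mean exponent. We never describe the phase portrait of the field. For this reason degenerate zeros, resonances without twist and orbits which drift along a resonance require no separate treatment.

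{\bf\em Individual orbits.}
By Markov's inequality, under the assumptions of Theorem~\ref{Thm:sphere} we have $\lambda\le\exp(-c/(2\varepsilon))$ outside a set of relative area at most $\exp(-c/(2\varepsilon))$. The exceptional set cannot be removed. For example, the time-$\varepsilon$ map of a Hamiltonian flow with a saddle has a fixed point whose exponent is of order $\varepsilon$.

{\bf\em The role of the dimension.}
Theorem~\ref{Thm:surface} fails for volume-preserving maps in dimension three. The time-$\varepsilon$ map of the geodesic flow of a closed hyperbolic surface is analytic and $O(\varepsilon)$-close to the identity, and its entropy is proportional to $\varepsilon$. In our proof the dimension enters through Lemma~\ref{Le:norm}, where one invariant vector and the area control the whole tangent plane.

{\bf\em Lower bounds.}
Our results do not show that $\bar h(\varepsilon)$ is positive, and we have not proved that the power $1/\varepsilon$ in Theorem~\ref{Thm:sphere} is optimal. Proofs of positive metric entropy for the standard map have recently appeared \cite{OpenAI,Slijepcevic}, but they concern large values of the parameter. The lower bound predicted in \cite{LSSW} would require a statement of that kind for small perturbations, together with an estimate for the area of the chaotic set.

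\appendix

\section{Suspension of an exact map}\label{Se:suspension}

Here we prove Lemma~\ref{Le:suspension}. In the variables $(J,\varphi)$ write $f=R_\theta\circ g$, where
\[
g(J,\varphi)=(\bar J,\bar\varphi)=(J+a,\varphi+b).
\]
For small $\varepsilon$, the contraction principle expresses $J$ as a holomorphic function of $(\bar J,\varphi)\in D(0;3/4,2\sigma)$. The form
\[
(J-\bar J)\,d\varphi+b\,d\bar J=J\,d\varphi-\bar J\,d\bar\varphi+d(\bar Jb)
\]
is exact because $g$ is exact. So it equals $dS$, where $S(\bar J,\varphi)$ is real-analytic and periodic in $\varphi$. We have $|\nabla S|\le\varepsilon$, and $|S|\le C\varepsilon$ if we require $S(0,0)=0$.

For $0\le t\le1$ the equations
\begin{equation}\label{Eq:gt}
J=\bar J+tS_\varphi(\bar J,\varphi),\qquad\bar\varphi=\varphi+tS_{\bar J}(\bar J,\varphi)
\end{equation}
define maps $g_t$ on the real annulus $|J|<1/4$, with $g_0=\id$ and $g_1=g$. The second equation can be solved for $\varphi$ as a holomorphic function of $(\bar J,\bar\varphi)\in D(0;1/2,\sigma)$. Put $\tilde P(\bar J,\bar\varphi,t)=S(\bar J,\varphi)$. Differentiating \eqref{Eq:gt} in $t$ with $(J,\varphi)$ fixed, we find
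\[
\frac{d\bar J}{dt}=-\frac{S_\varphi}{1+tS_{\bar J\varphi}}=-\tilde P_{\bar\varphi},\qquad
\frac{d\bar\varphi}{dt}=S_{\bar J}-\frac{tS_{\bar J\bar J}S_\varphi}{1+tS_{\bar J\varphi}}=\tilde P_{\bar J}.
\]
Thus $g_t$ is the flow of $\tilde P$, and $R_{t\theta}\circ g_t$ is the flow of $\theta J+\tilde P(J,\varphi-t\theta,t)$. In the variable $J'=2J$ this Hamiltonian becomes
\[
\theta J'+2\tilde P(J'/2,\varphi-t\theta,t),
\]
and its second term is bounded by $C\varepsilon$ on $D(0;1,\sigma)$. Therefore $\Theta(J',\varphi)=(I_0+\ell J'/2,\varphi)$ is a $(C\varepsilon,\ell/2)$-window at every point of the circle $I=I_0$.\qed

\end{document}
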